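# A short proof that Coppens's graphs are not bielliptic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $g\ge 6$, Coppens constructed a metric graph of genus $g$ with $w^1_4=1$ and Clifford index $2$, no tropical modification of which is a harmonic double cover of a graph of genus $1$. We give a short proof. A double cover has a deck involution, this involution preserves a theta subgraph, and its action there produces two circles in the quotient. We also compute the Clifford index and $w^1_4$ directly. No genericity assumptions are needed.

## 1. Introduction

Let $\Theta$ be a metric graph consisting of two vertices $v_1,v_2$ joined by three closed edges $e_0,e_1,e_2$. Write $x\mapsto\bar x$ for the isometry of $\Theta$ that reflects each edge in its midpoint. Fix $n\ge2$ and choose points as follows:

- $q_0$ is the midpoint of $e_0$;
- for $i=1,2$, the point $q_i\in e_i$ lies strictly between $v_i$ and the midpoint of $e_i$;
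- $q_3,\dots,q_n\in\Theta$ are arbitrary.

Attach a loop $\gamma_i$ of any length at each $q_i$. The resulting graph $G_n$ has genus $n+3$. Coppens's graphs are those in which the three edges have different lengths and $q_3,\dots,q_n$ are distinct and general.

**Theorem 1.** *Let $G'$ be obtained from $G_n$ by attaching finitely many trees, possibly with infinite edges. If $\phi:G'\to E$ is a finite harmonic morphism of degree $2$, then $E$ has genus at least $2$.*

Every tropical modification of $G_n$ has this form. So does every graph tropically equivalent to $G_n$, since it is a connected subgraph of a modification of $G_n$ and contains all its circles.

**Theorem 2.** *The graph $G_n$ has Clifford index $2$ and $w^1_4=1$.*

**Corollary 3.** *Let $X$ be a smooth proper connected curve of genus $n+3\ge6$ over a complete, algebraically closed, nontrivially valued non-Archimedean field. If $G_n$ is a skeleton of $X$, then $W^1_4(X)$ is finite. In particular, $G_n$ does not lift to a curve with $\dim W^1_4=1$.*

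### Previous work

By a theorem of Mumford [M, Appendix], a curve of genus at least $6$ with $\dim W^1_4\ge1$ is hyperelliptic, trigonal, bielliptic or a plane quintic. The results above show that the analogue for the Brill–Noether rank $w^1_4$ of [LPP] fails.

For his graphs, these results are due to Coppens [C1]. All comparisons below refer to the arXiv version of that paper. His main theorem is the exclusion of $g(E)=1$ in Theorem 1. He proves it with an auxiliary lemma on trees and a three-step case analysis, which follows the images of the circles of $\Theta$ and the local degrees along them. His bound on the Clifford index uses the equality case of the tropical Clifford theorem.

I know of no other proof. Later work, such as [CZ], concerns Martens's theorem rather than Mumford's.

### What is new

- Theorem 1 is proved by restricting the deck involution to $\Theta$. For Coppens's graphs there are only two possible restrictions, and each is dealt with at once. Section 2 contains the whole proof and quotes no result.
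- Theorem 2 is proved quoting only Riemann–Roch. The proof includes the inequality $w^1_4\le1$, whereas the proof of [C1, Proposition 2] treats only $w^1_4\ge1$.
- The hypotheses on the edge lengths and on $q_3,\dots,q_n$ are removed.

The individual tools are familiar. The link between double covers and involutions appears in Baker–Norine [BN, Lemma 5.6] and, for hyperelliptic metric graphs, in Chan [Ch]. Lemma 5 is Dhar's burning argument [D]. Lemma 6 is a variant of known facts about attached loops [L, C2]. We prove what we use.

## 2. Proof of Theorem 1

Graphs are connected, and a *circle* is a subspace homeomorphic to $S^1$. A graph of genus at most $1$ contains at most one circle.

Recall what it means for $\phi:G'\to E$ to be finite harmonic of degree $2$. After subdividing, every edge of either graph has two distinct ends, and $\phi$ maps each edge $e$ onto an edge, stretching it by an integer $d_e\ge1$. For a vertex $x$ of $G'$ and an edge $f$ at $\phi(x)$, the sum of the $d_e$ over the edges at $x$ above $f$ is a positive integer $d_x$ independent of $f$. The $d_e$ above any edge add up to $2$, and so do the $d_x$ above any vertex.

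**Lemma 4.** *The fibres of $\phi$ are the orbits of an isometric involution $\sigma$ of $G'$.*

*Proof.* Let $\sigma$ exchange the points of each two-point fibre and fix all other points. Above an edge of $E$ there is either one edge, or two edges that both map isometrically. So $\sigma$ carries the interior of each edge $e$ isometrically onto the interior of an edge $\sigma e$.

It remains to check continuity at an end $x$ of $e$. That is, we need $\sigma x$ to be the end of $\sigma e$ above $\phi(x)$. This is clear if $x$ is the only point above $\phi(x)$. Otherwise, harmonicity gives an edge at $\sigma x$ above $\phi(e)$. This edge is not $e$, because $\phi$ is injective on $e$, so it is $\sigma e$. ∎

*Proof of Theorem 1.* We find two circles in $E$.

The circles of $G'$ are the loops $\gamma_i$ and the three circles in $\Theta$. Only the latter share an arc with another circle. Hence $\sigma$ preserves $\Theta$ and permutes the loops. This has the following consequence.

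> $(*)$ If $\sigma q_i\ne q_i$, then $\phi(\gamma_i)$ is a circle that meets $\phi(\Theta)$ only in $\phi(q_i)$.

Indeed, the loops $\gamma_i$ and $\sigma\gamma_i$ are attached at different points, so they are disjoint and $\phi$ is injective on $\gamma_i$. The second assertion holds because $\phi^{-1}(\phi(\Theta))=\Theta$.

Suppose first that $\sigma$ maps each $e_i$ to itself. This is automatic when the three lengths differ. Then $\sigma|_\Theta$ is either the identity or the reflection $x\mapsto\bar x$.

- If it is the identity, then $\phi$ embeds $\Theta$ in $E$.
- If it is the reflection, then it moves $q_1$ and $q_2$, and $\phi(q_1)\ne\phi(q_2)$. By $(*)$, $\phi(\gamma_1)$ and $\phi(\gamma_2)$ are distinct circles.

In both cases $g(E)\ge2$. **This proves Coppens's theorem.**

If equal lengths are allowed, $\sigma$ may also exchange two edges $e,e'$ and preserve the third edge $e''$. If $\sigma$ exchanges $v_1$ and $v_2$, then $\phi(e)$ is a circle. If it fixes them, then $\phi$ embeds the circle $e\cup e''$. Either way, $\phi(\Theta)$ contains a circle. One of $e,e'$ is $e_1$ or $e_2$, so $\sigma$ moves $q_1$ or $q_2$, and $(*)$ gives a second circle. ∎

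The bound is sharp. Stretching $\Theta$ by $2$ and folding each loop in half gives a finite harmonic morphism of degree $2$ from $G_n$ to a graph of genus $2$.

## 3. Proof of Theorem 2

### Conventions

For a continuous piecewise linear function $f$ with integer slopes, the coefficient of $\operatorname{div}f$ at a point is the sum of the outgoing slopes. We write $D\sim D'$ if $D-D'$ has this form, and $|D|$ for the set of effective divisors equivalent to $D$. The points of an effective divisor, counted with multiplicity, are its *chips*. We have $\operatorname{rk}D\ge r$ if every effective divisor of degree $r$ is contained in a member of $|D|$.

The Riemann–Roch theorem [GK, MZ] states that on a metric graph of genus $g$ with canonical divisor $K$,
$$\operatorname{rk}D-\operatorname{rk}(K-D)=\deg D-g+1,\qquad \deg K=2g-2 .$$
In particular, $|D|\neq\emptyset$ whenever $\deg D\ge g$.

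A divisor is *very special* if $\operatorname{rk}D>\max(0,\deg D-g+1)$. Equivalently, both $D$ and $K-D$ have positive rank. The *Clifford index* is the minimum of $\deg D-2\operatorname{rk}D$ over very special divisors.

Finally, $w^1_4$ is the largest $w$ such that every effective divisor of degree $w+1$ is contained in an effective divisor of degree $4$ and positive rank.

### Two lemmas

Write $G=G_n$ and $\gamma_i^\circ=\gamma_i\setminus\{q_i\}$. Let $\pi:G\to\Theta$ collapse each $\gamma_i$ to $q_i$. Let $x\mapsto x^*$ fix $\Theta$ pointwise and reflect each loop.

Sliding two chips along an edge by equal distances in opposite directions preserves the divisor class. An equivalence on $\Theta$ or on a loop also holds on $G$, because the function extends by constants. Thus
$$x+\bar x\sim 2q_0\ \text{ on }\Theta,\qquad\qquad x+x^*\sim2\pi(x)\ \text{ on }G. \tag{1}$$

**Lemma 5.** *Let $i\in\{1,2\}$ and $x,u\in\Theta$. Suppose that on $\Theta$ either $x+u\sim 2q_i$ or $2q_0+x\sim2q_i+u$. Then $x\in e_i\setminus\{v_{3-i}\}$.*

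*Proof.* By (1), the second relation gives $x+\bar u\sim 2q_i$, so it suffices to treat the first. By symmetry take $i=1$. Sliding gives $2q_1\sim v_1+y$ with $y$ in the interior of $e_1$. Write $x+u=v_1+y+\operatorname{div}f$, and suppose that $x$ lies outside the segment $[v_1,y]\subset e_1$.

Let $M$ be the set where $f$ attains its maximum. At a point of $M$ all outgoing slopes are at most $0$, and those leaving $M$ are at most $-1$. Hence $x\notin M$, the boundary of $M$ lies in $\{v_1,y\}$, and at most one direction leaves $M$ at each boundary point.

The connected set $\Theta\setminus[v_1,y]$ contains $x$ and no boundary point of $M$, so it misses $M$. It occupies two directions at $v_1$, so $v_1\notin M$. Repeating this argument with the connected set $\Theta\setminus\{y\}$ shows that this set misses $M$ and that $y\notin M$. So $M$ is empty, which is absurd. ∎

**Lemma 6.** *Let $D$ be a divisor on $G$.*

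(a) *If $D'\sim D$, then $\pi_*D'\sim\pi_*D$ on $\Theta$.*

(b) *If $D$ is effective with exactly one chip on $\gamma_i^\circ$, then every member of $|D|$ has a chip on $\gamma_i^\circ$.*

(c) *If $I\subset\{0,\dots,n\}$ and $\operatorname{rk}D\ge \#I$, then some member of $|D|$ has at least two chips on $\gamma_i^\circ$ for every $i\in I$.*

*Proof.* We have $\operatorname{div}f=\operatorname{div}(f|_\Theta)+\sum_i\operatorname{div}(f|_{\gamma_i})$. Each term of the sum has degree $0$, so $\pi_*$ sends it to zero. This proves (a).

Identify $\gamma_i$ with $\mathbb R/\ell_i\mathbb Z$ so that $q_i=0$, and put
$$s_i(D)=\sum_{t\in\gamma_i^\circ}D(t)\,t\ \in\ \mathbb R/\ell_i\mathbb Z .$$
Integration by parts gives $s_i(\operatorname{div}f)=\ell_i f'(\ell_i^-)=0$ in $\mathbb R/\ell_i\mathbb Z$. So $s_i$ is constant on divisor classes. In (b) we have $s_i(D)\ne0$, which proves the claim.

For (c), choose $x_i\in\gamma_i^\circ$ with $x_i\ne s_i(D)$, and take a member of $|D|$ containing $\sum_{i\in I}x_i$. Then $x_i$ cannot be its only chip on $\gamma_i^\circ$. ∎

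### Step 1: $w^1_4\ge1$, and the Clifford index is at most $2$

Let $A$ be any divisor of degree $4$ on $\Theta$. For $z\in G$, the divisor $A-2\pi(z)$ has degree $2=g(\Theta)$, so it is equivalent to an effective divisor. By (1), so is $A-z$. Hence $A$ has positive rank on $G$.

Any $x+y$ on $G$ is contained in $x+x^*+y+y^*\sim2\pi(x)+2\pi(y)$, so $w^1_4\ge1$. Since $g(G)\ge5$, the divisor $A$ is very special, so the Clifford index is at most $2$.

### Step 2: the Clifford index is at least $2$

We claim that for $1\le s\le n-1$, no divisor $D$ on $G$ has $\deg D\le2s+1$ and $\operatorname{rk}D\ge s$.

Suppose there is one. After adding chips, assume $\deg D=2s+1$. Put
$$A=\pi_*D-2(q_3+\dots+q_{s+1}),$$
where the sum is empty if $s=1$. Then $\deg A=3$. For each $i=0,1,2$, Lemma 6(a),(c) with $I=\{i,3,\dots,s+1\}$ gives a point $u_i\in\Theta$ with $A\sim2q_i+u_i$. Thus
$$2q_0+u_0\sim2q_1+u_1\sim2q_2+u_2 .$$
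By Lemma 5, $u_0$ lies in both $e_1\setminus\{v_2\}$ and $e_2\setminus\{v_1\}$. These sets are disjoint, which proves the claim.

Now suppose that $D$ is very special, of rank $r$ and degree $d\le 2r+1$. By Riemann–Roch, $K-D$ is very special with the same value of $\deg-2\operatorname{rk}$. So we may assume $d\le g(G)-1=n+2$. If $r\le n-1$, this contradicts the claim for $s=r$. If $r\ge n$, subtracting $n-1$ points from $D$ contradicts the claim for $s=1$.

### Step 3: $w^1_4\le1$

Choose $x_0\in\gamma_0^\circ$ and $x_1\in\gamma_1^\circ$. It suffices to show that $D=x_0+x_1+\bar q_1+y$ has rank $0$ for every $y\in G$.

Otherwise, by Lemma 6(c), some $D'\in|D|$ has two chips on $\gamma_2^\circ$. By Lemma 6(b), $D'$ also has a chip on each of $\gamma_0^\circ,\gamma_1^\circ$ that does not contain $y$. Cancel the images of these last chips from $\pi_*D\sim\pi_*D'$. For some $u\in\Theta$ we obtain
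$$
\begin{aligned}
\bar q_1+\pi(y)&\sim2q_2 &&\text{if } y\notin\gamma_0^\circ\cup\gamma_1^\circ,\\
2q_0+\bar q_1&\sim2q_2+u&&\text{if } y\in\gamma_0^\circ,\\
2q_0+q_1\sim 2q_1+\bar q_1&\sim2q_2+u&&\text{if } y\in\gamma_1^\circ .
\end{aligned}
$$
Each relation contradicts Lemma 5, because neither $q_1$ nor $\bar q_1$ lies on $e_2$. This proves Theorem 2. ∎

## 4. Proof of Corollary 3

The deduction is the same as in [C1]. It uses three published results.

1. **Specialization** [B, AB]. A divisor $D$ on $X$ specializes to a divisor on the skeleton of the same degree and of rank at least $\dim|D|$.

2. **Skeleta** [ABBR, Theorem A and §§3–4]. A finite morphism of curves $X\to Y$ restricts to a finite harmonic morphism of the same degree between suitable skeleta. A skeleton of $Y$ has first Betti number at most $g(Y)$. If $g(X)\ge2$, every skeleton of $X$ is its minimal skeleton with trees attached.

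3. **Mumford's theorem** [M, Appendix]. Suppose that $g(X)\ge6$, that $X$ has no $g^1_3$ and no $g^2_5$, and that $W^1_4(X)$ is infinite. Then $X$ has a morphism of degree $2$ to a curve of genus at most $1$.

By (1), a $g^1_3$ or $g^2_5$ on $X$ would give a very special divisor on $G_n$ with $\deg-2\operatorname{rk}\le1$, contrary to Theorem 2. The graph $G_n$ has no leaves, so it is the minimal skeleton of $X$. By (2) and Theorem 1, $X$ has no morphism of degree $2$ to a curve of genus at most $1$. By (3), $W^1_4(X)$ is finite. ∎

## Appendix: Mumford's theorem in every characteristic

The paper [M] has the standing assumption that the characteristic is not $2$. We recall Mumford's argument for statement (3), to show that this case does not need the assumption. Theorems 1 and 2 do not depend on it.

Since $X$ has no $g^1_3$, each class in $W^1_4(X)$ is a base-point-free pencil. Fix one such class $L$. For any other class $M\in W^1_4(X)$, the base-point-free pencil trick gives $h^0(L+M)\ge4$. By Riemann–Roch,
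$$h^0(K_X-L)=g-3,\qquad h^0(K_X-L-M)\ge g-5 .$$
Subtract $g-6$ general points from $K_X-L$. The resulting class $N$ has $h^0(N)=3$, and $h^0(N-M)\ge1$ for every $M\neq L$.

Let $\psi:X\to C\subset\mathbb P^2$ be the map given by $|N|$, with image $C$. Each pencil $M\ne L$ is then given by $\psi$ followed by projection from a point of $\mathbb P^2$. All centres off $C$ give the same class, so infinitely many distinct classes $M$ come from smooth points of $C$. Hence
$$4=\deg\psi\cdot(\deg C-1).$$
If $\deg C=2$, all these classes coincide, a contradiction. If $\deg C=5$, then $X$ has a $g^2_5$, which is excluded. So $C$ is a cubic and $\deg\psi=2$, and the normalization of $C$ is the required curve. ∎
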